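\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathscr{S}(\mathbb{R})}
\newcommand{\les}{\lesssim}
\newcommand{\bbar}{|\!|\!|}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Schr\"odinger groups and polynomial approximation]
{Sharp $L^p$ estimates for Schr\"odinger groups by polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger group; doubling measure; spectral multipliers; polynomial approximation}
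\subjclass[2020]{35Q41, 42B15, 47A60, 41A10}

\begin{document}

\begin{abstract}
We give a short proof of the estimate
\[
\|e^{-itL}\varphi(L)f\|_p\les(1+|t|)^s\|f\|_p,
\qquad s=n\Big|\frac12-\frac1p\Big|,
\]
of Bui, D'Ancona and Nicola for semibounded self--adjoint operators on spaces of homogeneous type, together with its versions for rescaled cutoffs and for open subsets. The proof applies the classical inequalities of Bernstein and Jackson to polynomials in the resolvent. It uses neither Duhamel's formula nor commutator estimates for the group.

We also show that an upper bound for the volume of unit balls, which the original proof uses but the original statement omits, cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

On $\R^n$, a free wave with frequencies of size one spreads in time $t$ over a ball of radius about $1+|t|$. This accounts for the classical sharp bound
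\begin{equation}\label{eq:free}
\|e^{it\Delta}\varphi(-\theta\Delta)f\|_p\les(1+\theta^{-1}|t|)^s\|f\|_p,
\qquad s=n\Big|\frac12-\frac1p\Big|,
\end{equation}
where $\varphi$ is a smooth cutoff and $\theta>0$; see \cite{BTW,Sj}. Jensen and Nakamura \cite{JN} studied such bounds for Schr\"odinger operators. D'Ancona and Nicola \cite{DN} proved them for operators on $\R^n$ whose heat semigroup has only algebraic off--diagonal decay, and Bui, D'Ancona and Nicola \cite{BDN} extended them to spaces of homogeneous type. The purpose of this paper is to give a simpler proof of the four main theorems of \cite{BDN}. We number them as in the arXiv version of that paper, to which all our references point.

Let $(\X,d)$ be a metric space with more than one point, and let $\mu$ be a Borel measure for which the volumes $V(x,r)=\mu(B(x,r))$ are positive and finite. We assume that, for some $n>0$ and $\kappa\in[0,n]$,
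\begin{alignat}{2}
V(x,\lambda r)&\les\lambda^nV(x,r),&\qquad&\lambda\ge1,\label{eq:doub}\\
V(x,\lambda r)&\gtrsim\lambda^\kappa V(x,r),&&1\le\lambda<\diam(\X)/(2r).\label{eq:rev}
\end{alignat}
The second condition is empty if $\kappa=0$. We fix a system of dyadic cubes \cite{C}. Thus each $\D_\nu$, $\nu\in\mathbb Z$, is a countable partition of $\X$ up to a null set, $\D_{\nu+1}$ refines $\D_\nu$, and
\[
B(x_Q,c2^{-\nu})\subset Q\subset B(x_Q,C2^{-\nu}),\qquad Q\in\D_\nu.
\]

Throughout, $L$ is a self--adjoint operator with $L+M_0\ge0$, where $M_0\ge0$. Given $p_0\in[1,2)$ and $m_1,m_2>0$, we put
\[
S_t=e^{-t(L+M_0)},\qquad N=\lfloor n/2\rfloor+1,\qquad
\sigma=\frac1{p_0}-\frac12,\qquad m=\min(m_1,m_2).
\]
For $0<t<1$ we set $v(t)=t^{\kappa/m_2}$ and let $\nu(t)$ be the integer $\nu$ with $2^{-\nu}\le t^{1/m_1}<2^{1-\nu}$. For $t\ge1$ we set $v(t)=t^{n/m_1}$ and define $\nu(t)$ in the same way using $t^{1/m_2}$.

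\medskip
\noindent\textbf{Assumption (L$_0$):}\ \
For all $t>0$ and $Q'\in\D_\nu$, where $\nu=\nu(t)$,
\begin{gather}
\sum_{Q\in\D_\nu}\big(\|1_QS_t1_{Q'}\|_{p_0\to2}+\|1_QS_t1_{Q'}\|_{2\to p_0'}\big)\le Cv(t)^{-\sigma},\label{eq:L0a}\\
\sum_{Q\in\D_\nu}(1+2^\nu\dist(Q,Q'))^N\|1_QS_t1_{Q'}\|_{2\to2}\le C.\label{eq:L0b}
\end{gather}

The first three theorems also involve the condition
\begin{equation}\label{eq:V}
\sup_{x\in\X}V(x,1)<\infty.\tag{V}
\end{equation}

\begin{thm}\label{thm:1}
Suppose that \textup{\textbf{(L$_0$)}} and \eqref{eq:V} hold. For $p_0\le p\le p_0'$ and $s=n|\frac12-\frac1p|$,
\[
\|e^{-itL}\varphi(L)f\|_p\les(1+|t|)^s\|f\|_p,\qquad t\in\R,
\]
with one constant for all $\varphi$ in any given bounded subset of $\Sch$.
\end{thm}

\begin{rem}
Condition \eqref{eq:V} is not listed in the statements of \cite{BDN}, but the proofs there rely on it: the constant in \cite[Lemma 2.11]{BDN} depends on $\sup_{Q\in\D_0}\mu(Q)$. Without it Theorems \ref{thm:1}--\ref{thm:3} are false, even at $t=0$, as we show in Subsection \ref{sub:counter}.
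\end{rem}

The second theorem has weaker hypotheses, expressed through amalgam norms and commutators. Let $\|f\|_{X^{p,q}_\nu}$ be the $\ell^p$ norm of the sequence $(\|f\|_{L^q(Q)})_{Q\in\D_\nu}$. A \emph{weight function} is a map $w:\X\times\X\to\R^\ell$, measurable in the second variable, with $|w(x,y)|\simeq d(x,y)$. We identify a function $\eta$ with the operator of multiplication by $\eta$ and write $\ad_\eta(T)=\eta T-T\eta$. Then $\Ad_x^j(T)$ denotes the $\ell$--tuple of operators $\ad_\eta^j(T)$, where $\eta$ runs over the components of $w(x,\cdot)$. We define these commutators, and compute their norms, on $L^2$ functions of bounded support. By density, the test spaces $L^2_c$ and $C_0^\infty$ used in \cite{BDN} give the same norms.

\medskip
\noindent\textbf{Assumption (L):}\ \
For all $t>0$ and $\nu=\nu(t)$,
\begin{equation}\label{eq:La}
\|S_t\|_{X_\nu^{1,p_0}\to X_\nu^{1,2}}+\|S_t\|_{X_\nu^{1,2}\to X_\nu^{1,p_0'}}\le Cv(t)^{-\sigma},
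\end{equation}
and for some weight function and some $M_1>M_0$,
\[
\|\Ad_x^j((L+M_1)^{-1})\|_{2\to2}\le C,\qquad x\in\X,\quad1\le j\le N.
\]

\begin{thm}\label{thm:2}
Theorem \ref{thm:1} remains true with \textup{\textbf{(L)}} in place of \textup{\textbf{(L$_0$)}}.
\end{thm}

To rescale the cutoff as in \eqref{eq:free}, one asks for the commutator bound at every scale.

\medskip
\noindent\textbf{Assumption (L$_1$):}\ \
Condition \eqref{eq:La} holds with $m_1=m_2=m$, and for some weight function and all $M>M_0$,
\begin{equation}\label{eq:L1}
\|\Ad_x^j((L+M)^{-1})\|_{2\to2}\le C(M-M_0)^{-1-j/m},\qquad x\in\X,\quad1\le j\le N.
\end{equation}

\begin{thm}\label{thm:3}
Suppose that \textup{\textbf{(L$_1$)}} and \eqref{eq:V} hold. For $p_0\le p\le p_0'$ and $s=n|\frac12-\frac1p|$,
\begin{equation}\label{eq:main}
\|e^{-itL}\varphi(\theta L)f\|_p\les(1+\theta^{-1}|t|)^s\|f\|_p,\qquad t\in\R,\quad\theta>0.
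\end{equation}
The constant is uniform as long as $\varphi$ stays bounded in $\Sch$ and $\theta M_0$ stays bounded. In particular it is independent of $\theta$ if $M_0=0$.
\end{thm}

The last theorem concerns subsets of $\X$, which need not be doubling. It does not require \eqref{eq:V}.

\begin{thm}\label{thm:4}
Let $\Omega\subset\X$ be open and let $L$ act on $L^2(\Omega)$. Suppose that for some $m>1$ the kernel of $S_t$ satisfies
\[
|S_t(x,y)|\le\frac{C}{V(x,t^{1/m})}\exp\Big(-c\big(t^{-1/m}d(x,y)\big)^{\frac m{m-1}}\Big),
\qquad t>0,\quad x,y\in\Omega.
\]
Then \eqref{eq:main} holds on $L^p(\Omega)$ for $1\le p\le\infty$, with the same uniformity.
\end{thm}

\begin{rem}
In \cite{BDN}, uniformity for all $\theta>0$ is stated under the further condition $\kappa=n$. The factor $1+\theta|t|$ printed in Theorems 1.3 and 1.4 there should read $1+\theta^{-1}|t|$, as it does in the abstract and in Theorem 2.16 of that paper.
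\end{rem}

The proof in \cite{BDN}, which follows \cite{JN,DN}, has two branches. Let $R$ be a resolvent of $L$. One branch bounds the iterated commutators of $e^{i\xi R}$ by Duhamel's formula and induction, and reaches $\varphi(L)$ by Fourier inversion. The other bounds the iterated commutators of $R^{2k}e^{-itL}$ by further Duhamel identities and a double induction. The multiplier estimate from the first branch is too weak to give the sharp power of $t$ when it is applied to $e^{-it\lambda}\varphi(\lambda)$. Later work under algebraic decay keeps this machinery: Chen, Ouhabaz, Sikora and Yan \cite{COSY} use the first branch, and Chen, Duong, Fan, Li and Yan \cite{CDFLY} use both. Under the stronger hypothesis of generalized Gaussian bounds, Chen, Duong, Li and Yan \cite{CDLY} deduce the estimate from a multiplier theorem and Blunck's bounds for complex times \cite{Bl}. That route depends on exponential decay.

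We replace both branches by one estimate for polynomials. Let $A$ be the normalized resolvent and let $P$ have degree $k$. Conjugating $A$ by a weight that varies on the length scale $k$ changes it by $O(1/k)$. Under a perturbation of that size, the norm of $P(A)$ remains $O(\sup|P|)$. So $P(A)$ spreads a function over distances of order $k$ at most, which costs $k^s$ in $L^p$. Finally, as a function of $A$, the multiplier $e^{-it\lambda}\varphi(\lambda)$ is well approximated by polynomials of degree about $1+|t|$. The only commutators that enter this argument are those in Assumption \textbf{(L)}.

The individual devices are known. Conjugation by a slowly varying weight goes back to Combes and Thomas \cite{CT}. Lemma \ref{lem:bern} is Bernstein's bound for a polynomial on an ellipse, applied along a line of self--adjoint operators, as in Aleksandrov and Peller's proof of the operator Bernstein inequality \cite[\S1.4]{AP}. Approximation theory was used to obtain off--diagonal decay for band matrices in \cite{DMS,BG}, and in the presence of finite propagation speed in \cite{Al}. The passage from weighted $L^2$ bounds to $L^1$ bounds is standard, see e.g.\ \cite{DOS}. The reductions in Subsections \ref{sub:amal} and \ref{sub:heat} follow \cite{JN,DN,BDN}, with the volume normalization of \cite{COSY}, and are proved here in full.

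Section \ref{sec:proof} contains the proofs; the new argument is in Subsection \ref{sub:core}. Beyond basic functional analysis, we quote only the theorems of Riesz--Thorin and Jackson. Section \ref{sec:appl} gives two applications and the example concerning \eqref{eq:V}.

\section{Proof of the theorems}\label{sec:proof}

All estimates are proved for $f\in L^2$ with finite right--hand side. They extend to $L^p$ by density, or by duality if $p=\infty$.

\subsection{Amalgam spaces}\label{sub:amal}

For $1\le p\le2$ we use the normalized amalgam norm
\[
\|f\|_{p,\nu}=\Big(\sum_{Q\in\D_\nu}\mu(Q)^{1-p/2}\|f\|_{L^2(Q)}^p\Big)^{1/p}.
\]
This is the norm of the $L^2$--valued sequence $(\mu(Q)^{-1/2}1_Qf)_Q$ in $\ell^p$ with weights $\mu(Q)$, and $\|f\|_{2,\nu}=\|f\|_2$. The Riesz--Thorin theorem holds for such mixed norms, with the usual geometric mean of the two bounds \cite{BP}. We may therefore interpolate in $p$, both here and in $X^{p,q}_\nu$.

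A change of scale costs at most
\begin{equation}\label{eq:scale}
\|f\|_{p_0,\nu}\les\big(1+2^{(\nu'-\nu)n\sigma}\big)\|f\|_{p_0,\nu'}.
\end{equation}
For $\nu'\le\nu$ this is H\"older's inequality for the sum over the subcubes of each $Q'\in\D_{\nu'}$. For $\nu'>\nu$, split $Q\in\D_\nu$ into cubes $Q'\in\D_{\nu'}$ and use $\|f\|_{L^2(Q)}^{p_0}\le\sum_{Q'\subset Q}\|f\|_{L^2(Q')}^{p_0}$ together with $\mu(Q)\les2^{(\nu'-\nu)n}\mu(Q')$.

\subsection{Estimates for the heat semigroup and the resolvent}\label{sub:heat}

We first transfer the hypotheses from $S_t$ to the resolvent.

\begin{prop}\label{prop:L0}
Condition \eqref{eq:L0b} implies that, for $w=d$, $M>M_0$, $x\in\X$ and $1\le j\le N$,
\[
\|\Ad_x^j((L+M)^{-1})\|_{2\to2}\les(M-M_0)^{-1-j/m_1}+(M-M_0)^{-1-j/m_2}.
\]
In particular \textup{\textbf{(L$_0$)}} implies \textup{\textbf{(L)}}, and also \textup{\textbf{(L$_1$)}} if $m_1=m_2$.
\end{prop}

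\begin{proof}
Let $\nu=\nu(t)$, $Q,Q'\in\D_\nu$ and $\eta=d(x,\cdot)$. The commutators of $1_QS_t1_{Q'}$ with $\eta$ do not change if we replace $\eta$ by $(\eta-\eta(x_Q))1_{Q\cup Q'}$, which is bounded by $\diam(Q\cup Q')$. Hence
\[
\|1_Q\Ad_x^j(S_t)1_{Q'}\|_{2\to2}\les2^{-j\nu}(1+2^\nu\dist(Q,Q'))^N\|1_QS_t1_{Q'}\|_{2\to2}.
\]
The right side is symmetric in $Q$ and $Q'$, so \eqref{eq:L0b} and Schur's test give
\[
\|\Ad_x^j(S_t)\|_{2\to2}\les2^{-j\nu}\le t^{j/m_1}+t^{j/m_2}.
\]
Now integrate against $e^{-(M-M_0)t}dt$. For the last assertion, note that \eqref{eq:L0a} implies \eqref{eq:La} by the triangle inequality.
\end{proof}

For $\theta>0$ we set
\[
A_\theta=(1+\theta(L+M_0))^{-1},\qquad\gamma=\frac nm,\qquad
b=n\sigma\Big|\frac1{m_1}-\frac1{m_2}\Big|.
\]
Then $0\le A_\theta\le1$, and $b=0$ if $m_1=m_2$.

\begin{prop}\label{prop:smooth}
If \eqref{eq:La} and \eqref{eq:V} hold, then
\[
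\|A_\theta^\gamma f\|_{p_0,\nu(\theta)}\les(\theta^b+\theta^{-b})\|f\|_{p_0},\qquad\theta>0.
\]
\end{prop}

\begin{proof}
Let $\nu=\nu(t)$. By \eqref{eq:La} and duality, $S_t:X_\nu^{p,p_0}\to X_\nu^{p,2}$ has norm $O(v(t)^{-\sigma})$ for $p=1$ and $p=\infty$. The same then holds for $p=p_0$, when the domain is $L^{p_0}$. By \eqref{eq:V}, \eqref{eq:rev} and \eqref{eq:doub}, the cubes of $\D_\nu$ have measure $O(t^{\kappa/m_1})$ if $t<1$ and $O(t^{n/m_2})$ if $t\ge1$. Since $\|g\|_{p_0,\nu}\le\sup_{Q\in\D_\nu}\mu(Q)^\sigma\|g\|_{X_\nu^{p_0,2}}$, we obtain
\begin{equation}\label{eq:heat}
\|S_tf\|_{p_0,\nu(t)}\les(t^b+t^{-b})\|f\|_{p_0}.
\end{equation}
With \eqref{eq:scale} this gives, for all $u>0$,
\[
\|S_{\theta u}f\|_{p_0,\nu(\theta)}\les(1+u^{-n\sigma/m})(u^b+u^{-b})(\theta^b+\theta^{-b})\|f\|_{p_0}.
\]
Insert this in $A_\theta^\gamma=\Gamma(\gamma)^{-1}\int_0^\infty u^{\gamma-1}e^{-u}S_{\theta u}\,du$. The integral converges because $n\sigma/m+b<2n\sigma/m\le\gamma$.
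\end{proof}

\subsection{Estimate of \texorpdfstring{$G(A)$}{G(A)}}\label{sub:core}

In this subsection $A$ is any self--adjoint operator on $L^2(\X)$ with $\|A\|\le1$, where $\|\cdot\|$ is the $L^2$ operator norm. We write $\|G\|_I$ for the maximum of $|G|$ on $I=[-3,3]$.

\begin{lem}\label{lem:bern}
Let $P$ be a polynomial of degree at most $k$, where $k\ge1$ is an integer. For every operator $E$ with $\|E\|\le1/k$, self--adjoint or not,
\[
\|P(A+E)\|\le e\,\|P\|_I.
\]
\end{lem}

\begin{proof}
Write $E=E_1+iE_2$ with $E_1,E_2$ self--adjoint of norm at most $1/k$. Then
\[
q(z)=P(A+E_1+kzE_2)
\]
is a polynomial of degree at most $k$ with operator coefficients. For $-1\le z\le1$ the argument of $P$ is self--adjoint with spectrum in $I$, so $\|q(z)\|\le\|P\|_I$. The polynomial $\zeta^kq\big(\frac12(\zeta+\zeta^{-1})\big)$ is therefore bounded by $\|P\|_I$ on the unit circle, and by the maximum principle also in the unit disc. Take $\zeta=-ie^{-u}$ with $\sinh u=1/k$. Then $\frac12(\zeta+\zeta^{-1})=i/k$ and $0<u\le1/k$, so
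\[
\|P(A+E)\|=\|q(i/k)\|\le e^{ku}\|P\|_I\le e\,\|P\|_I.\qedhere
\]
\end{proof}

Suppose now that for some weight function, some $\nu\in\mathbb Z$ and some $K\ge1$,
\begin{equation}\label{eq:comm}
\|\Ad_x^j(A)\|\le K2^{-j\nu},\qquad x\in\X,\quad1\le j\le N.
\end{equation}
In the next two statements $1\le p\le2$ and $s=n(\frac1p-\frac12)$. The constants depend only on $K$, the weight function and the geometry of $\X$, and not on $\nu$.

\begin{prop}\label{prop:poly}
Assume \eqref{eq:comm}. If $P$ and $k$ are as in Lemma \ref{lem:bern}, then
\[
\|P(A)f\|_p\les k^s\|P\|_I\|f\|_{p,\nu}.
\]
\end{prop}

\begin{proof}
The case $p=2$ is the spectral theorem, so by interpolation we may take $p=1$. By the triangle inequality we may then assume that $f$ is supported in one cube $Q\in\D_\nu$. Let $\eta$ be a component of $w(x_Q,\cdot)$, and put
\[
\rho=2^NKk\,2^{-\nu},\qquad a=1+i\eta/\rho.
\]
Left multiplication by $a$ is the sum of two commuting operations, namely right multiplication by $a$ and $(i/\rho)\ad_\eta$. So the binomial theorem gives, on functions of bounded support,
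\[
a^NAa^{-N}=A+E,\qquad
E=\sum_{j=1}^N\binom Nj\Big(\frac i\rho\Big)^j\ad_\eta^j(A)\,a^{-j}.
\]
Since $|a|\ge1$, condition \eqref{eq:comm} and the choice of $\rho$ show that $\|E\|\le1/k$. By density, $Aa^{-N}=a^{-N}(A+E)$ holds as an identity between bounded operators, and hence $P(A)a^{-N}=a^{-N}P(A+E)$. Apply this to $a^Nf$. As $|a|\les1$ on $Q$, Lemma \ref{lem:bern} yields
\[
\|a^NP(A)f\|_2=\|P(A+E)a^Nf\|_2\les\|P\|_I\|f\|_2.
\]
Summing over the components of $w$, we may replace $a$ on the left by $1+d(x_Q,\cdot)/\rho$. Since $2N>n$, the doubling property gives
\[
\int_\X\Big(1+\frac{d(x_Q,y)}\rho\Big)^{-2N}d\mu(y)
\les\sum_{j\ge0}2^{-2Nj}V(x_Q,2^j\rho)\les k^n\mu(Q).
\]
By Cauchy--Schwarz, $\|P(A)f\|_1\les k^{n/2}\|P\|_I\,\mu(Q)^{1/2}\|f\|_2$, as required.
\end{proof}

We pass to smooth functions by Jackson's theorem \cite[Chapter 7]{DL}: if $G\in C^N(I)$ and $k>N$ is an integer, there is a polynomial $P$ of degree at most $k$ with
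\[
\|G-P\|_I\le C_Nk^{-N}\|G^{(N)}\|_I.
\]

\begin{thm}\label{thm:G}
Assume \eqref{eq:comm}. If $G\in C^N(I)$, $\|G\|_I\le1$ and $\|G^{(N)}\|_I\le\tau^N$ for some $\tau\ge1$, then
\[
\|G(A)f\|_p\les\tau^s\|f\|_{p,\nu}.
\]
\end{thm}

\begin{proof}
For $j\ge0$ choose $P_j$ of degree at most $2^j(N+1)\lceil\tau\rceil$ with $\|G-P_j\|_I\les2^{-jN}$, and let $P_{-1}=0$. Then $\|P_j-P_{j-1}\|_I\les2^{-jN}$, and the series $\sum_{j\ge0}(P_j-P_{j-1})(A)f$ converges in $L^2$ to $G(A)f$. Since $s\le n/2<N$, Proposition \ref{prop:poly} gives
\[
\|G(A)f\|_p\les\sum_{j\ge0}(2^j\tau)^s2^{-jN}\|f\|_{p,\nu}\les\tau^s\|f\|_{p,\nu}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:1}--\ref{thm:4}}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The operator $e^{-itL}\varphi(\theta L)$ has $L^2$ norm at most $\sup|\varphi|$, and its adjoint has the same form. By duality and interpolation it suffices to treat $p=p_0$.

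We have $A_\theta=\theta^{-1}(L+M)^{-1}$ with $M=M_0+\theta^{-1}$. So \eqref{eq:L1} says that $A_\theta$ satisfies \eqref{eq:comm} with $\nu=\nu(\theta)$ and $K$ independent of $\theta$. Put $\tau=1+\theta^{-1}|t|$ and $y_0=1+\theta M_0$, and define
\begin{equation}\label{eq:G}
F(y)=y^\gamma e^{-it(y-y_0)/\theta}\varphi(y-y_0),\qquad
G(x)=\begin{cases}F(1/x),&x>0,\\0,&x\le0.\end{cases}
\end{equation}
Since $A_\theta=(y_0+\theta L)^{-1}$, we have
\[
e^{-itL}\varphi(\theta L)=G(A_\theta)A_\theta^\gamma.
\]
For $y>0$, the derivative $G^{(j)}(1/y)=(-y^2\partial_y)^jF(y)$ decreases rapidly as $y\to\infty$, so $G$ is smooth on $\R$. Each differentiation produces at most one factor $t/\theta$. Hence $\|G\|_I\les1$ and $\|G^{(N)}\|_I\les\tau^N$, uniformly for $y_0$ bounded and $\varphi$ bounded in $\Sch$. Theorem \ref{thm:G} and Proposition \ref{prop:smooth}, in which $b=0$, now give
\[
\|e^{-itL}\varphi(\theta L)f\|_{p_0}
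\les\tau^{n\sigma}\|A_\theta^\gamma f\|_{p_0,\nu(\theta)}
\les\tau^{n\sigma}\|f\|_{p_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
By Proposition \ref{prop:L0} we may assume \textbf{(L)}. Then $A_\theta$ satisfies \eqref{eq:comm} with $\nu=\nu(\theta)$ for the single value $\theta=(M_1-M_0)^{-1}$, and the factor $\theta^b+\theta^{-b}$ is a constant. The preceding proof gives \eqref{eq:main} for this $\theta$. Apply it to $\varphi(\cdot/\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Take $p_0=1$ and $m_1=m_2=m$, and extend all bounded functions of $L$ by zero on $L^2(\X\setminus\Omega)$. Let $\nu=\nu(t)$ and $Q,Q'\in\D_\nu$. On $Q\times Q'$ the kernel of $S_t$ is $O\big(\mu(Q)^{-1}e^{-c2^\nu\dist(Q,Q')}\big)$, and by self--adjointness the same holds with $\mu(Q')$ in place of $\mu(Q)$. Hence
\[
\|1_QS_t1_{Q'}\|_{2\to2}+\mu(Q)^{1/2}\|1_QS_t1_{Q'}\|_{1\to2}\les e^{-c2^\nu\dist(Q,Q')}.
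\]
For $j\ge1$, doubling allows only $O(j^n)$ cubes $Q$ with $2^\nu\dist(Q,Q')\le j$. Summing over $Q$, we obtain \eqref{eq:L0b} and $\|S_tf\|_{1,\nu(t)}\les\|f\|_1$, which is \eqref{eq:heat}. As before, these two bounds give \eqref{eq:L1} and the conclusion of Proposition \ref{prop:smooth}. The extension of $A_\theta$ is self--adjoint with norm at most one, so Theorem \ref{thm:G} applies to it, and the proof of Theorem \ref{thm:3} goes through unchanged.
\end{proof}

\begin{rem}
By \eqref{eq:G}, the constants depend on $\varphi$ only through
\[
\bbar\varphi\bbar=\max_{0\le j\le N}\ \sup_{\lambda\in\R}\ \langle\lambda\rangle^{2N+n/m}|\varphi^{(j)}(\lambda)|.
\]
If $n\ge1$, then $N\le n$ and $2N\le n+2$. The embedding $H^1(\R)\subset L^\infty(\R)$ then bounds $\bbar\varphi\bbar$ by a multiple of $\sum_{j\le n+1}\|\langle\lambda\rangle^{2+n+j+n/m}\varphi^{(j)}\|_{L^2}$, and by density the theorems hold whenever this sum is finite. For $m_1\le m_2$ it is the norm in \cite[Remark 1.2]{BDN}.
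\end{rem}

\section{Applications and a counterexample}\label{sec:appl}

A long list of examples can be found in \cite[Section 3]{BDN}. We add two observations and then show that \eqref{eq:V} cannot be dropped.

\subsection{Other phases}

The group law of $e^{-itL}$ played no role above. Let $\Phi:\R\to\R$ be smooth, with all derivatives of polynomial growth. If the exponential in \eqref{eq:G} is replaced by $\exp(-it\Phi((y-y_0)/\theta))$, the bounds for $G$ persist for each fixed $\theta$. So under the hypotheses of Theorem \ref{thm:2},
\[
\|e^{-it\Phi(L)}\varphi(L)f\|_p\les(1+|t|)^s\|f\|_p,\qquad p_0\le p\le p_0'.
\]

\subsection{Bessel operators}

Let $\X=(0,\infty)$ and $d\mu=x^\alpha dx$ with $\alpha>0$, and let $L=-\partial_x^2-\alpha x^{-1}\partial_x$. Here $V(x,r)\simeq r(x+r)^\alpha$, so $n=1+\alpha$ and \eqref{eq:V} fails. The heat kernel, however, satisfies the bound in Theorem \ref{thm:4} with $\Omega=\X$, $m=2$ and $M_0=0$; see \cite[Subsection 3.5]{BDN}. Thus \eqref{eq:main} holds for this example of \cite{BDN} too, for $1\le p\le\infty$ and uniformly in $\theta>0$.

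\subsection{A Haar multiplier}\label{sub:counter}

Take $\X=\R$ with the usual distance and dyadic intervals, and let $d\mu=(1+|\lfloor x\rfloor|)\,dx$. Then $V(x,r)\simeq r(1+|x|+r)$. So we may take $n=2$, $\kappa=1$ and $N=2$, and \eqref{eq:V} fails.

\begin{prop}
On this space there is an operator $L$ satisfying \textup{\textbf{(L$_0$)}} with $p_0=1$, $m_1=m_2=4$ and $M_0=2$, such that $\varphi(L)$ is unbounded on $L^1$ for some $\varphi\in\Sch$.
\end{prop}

\begin{proof}
The density of $\mu$ is constant on each $U\in\D_0$. So the functions $u_U=\mu(U)^{-1/2}1_U$, together with the normalized Haar functions $h_J$ of the dyadic intervals of length $|J|\le1$, form an orthonormal basis of $L^2(\mu)$. For $j\ge1$ let $U_j=(2^j-1,2^j)$, and choose a dyadic interval $J_j\subset U_j$ of length $2^{-j}$. Then $\mu(U_j)=2^j$ and $\mu(J_j)=1$. Let $L$ interchange $u_{U_j}$ and $h_{J_j}$, annihilate the other $u_U$, and multiply every other $h_J$ by $|J|^{-4}$. Then $L$ is self--adjoint and $L\ge-1$.

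If $\varphi(\pm1)=\pm1$, then $\varphi(L)h_{J_j}=u_{U_j}$. Since $\|h_{J_j}\|_1=1$ and $\|u_{U_j}\|_1=2^{j/2}$, the operator $\varphi(L)$ is unbounded on $L^1$.

It remains to check \textbf{(L$_0$)}. We have $\|S_t\|_{2\to2}\le1$, and expansion in eigenfunctions gives
\[
\|S_t\|_{1\to2}^2=\|S_t\|_{2\to\infty}^2
\les e^{-2t}\Big(1+\sum_{k\ge0}2^ke^{-2t16^k}\Big)
\les e^{-2t}(1+t^{-1/4})\les v(t)^{-1}.
\]
This controls the terms $Q=Q'$ in \eqref{eq:L0a} and \eqref{eq:L0b}.

For the other terms, assign each basis function to the interval that supports it, except that $h_{J_j}$ is assigned to $U_j$. Let $\Pi_J$ be the orthogonal projection onto the span of the at most three functions assigned to $J$. It commutes with $L$, and
\[
\|\Pi_J\|_{1\to2}=\|\Pi_J\|_{2\to\infty}\les|J|^{-1/2},\qquad
\|(S_t-1)\Pi_J\|_{2\to2}\le3t|J|^{-4}.
\]
For distinct $Q,Q'\in\D_\nu$, where $\nu=\nu(t)$,
\[
1_QS_t1_{Q'}=\sum_{J\supset Q\cup Q',\ |J|\le1}1_Q\Pi_J(S_t-1)\Pi_J1_{Q'}.
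\]
The sum is empty unless $t<1$. Given $Q'$ and $1\le k\le\nu$, there is one $J\supset Q'$ of length $2^{k-\nu}$. It contains $2^k$ cubes $Q$, each with $(1+2^\nu\dist(Q,Q'))^2\les2^{2k}$, and $t|J|^{-4}\simeq2^{-4k}$. So the terms $Q\ne Q'$ contribute $O(\sum_k2^{-k})=O(1)$ to \eqref{eq:L0b}. They contribute $O(2^{\nu/2}\sum_k2^{-3k})=O(t^{-1/8})=O(v(t)^{-1/2})$ to \eqref{eq:L0a}.
\end{proof}

By Proposition \ref{prop:L0}, this operator also satisfies \textbf{(L)} and \textbf{(L$_1$)}. Hence \eqref{eq:V} cannot be removed from any of Theorems \ref{thm:1}--\ref{thm:3}.

\end{document}
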